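# Polynomial characteristic samples for deterministic ω-automata and symbolic automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that deterministic Büchi, co-Büchi, parity and Muller automata are identifiable in the limit from polynomial time and data. In particular, every ω-regular language can be learned in polynomial time from a characteristic sample that is polynomial in its smallest deterministic parity automaton. The best previous general bound was exponential.

The same method closes the gap between the necessary and the sufficient condition of Fisman, Frenkel and Zilles for symbolic automata: these are identifiable exactly when their one-letter languages are. Under a standard derandomization hypothesis, this includes the propositional algebra. If the teacher must also be efficient, their necessary condition is not sufficient, unless UP ⊆ P/poly.

## 1. Introduction

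A *sample* is a finite set of labelled examples. Its length ‖S‖ is the total length of the examples. The size of a language is the length in bits of its shortest representation in the class under consideration. The alphabet is known to the learner.

Following Gold [14] and de la Higuera [17], a class is **identifiable** (in the limit from polynomial time and data) if it has a polynomial-time learner with two properties.

1. Given a sample consistent with some language of the class, it returns a consistent representation from the class.
2. Each language L of the class has a *characteristic sample* T_L of length polynomial in the size of L. On every sample S ⊇ T_L consistent with L, the learner returns a representation of L.

The class is **efficiently identifiable** if, in addition, a polynomial-time *teacher* computes a characteristic sample from a representation.

Fisman, Frenkel and Zilles [13] study these notions for symbolic finite automata (SFAs), and close by calling for their study in the other automata models used in verification. We address both the gap in their results and the corresponding open problem for automata on infinite words.

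### Previous results

**Infinite words.** Examples are ultimately periodic words uv^ω, which we call *lassos*.

- Maler and Pnueli [21] learn deterministic weak automata.
- Angluin, Fisman and Shoval [1, 2] show that nondeterministic ω-automata have no polynomial characteristic samples. They efficiently identify the deterministic automata that have only one state per residual language.
- Bohn and Löding [4, 5] give polynomial-time learners for all deterministic Büchi and parity automata. Their data bound is exponential in general, and polynomial when two parameters are fixed. They note that "no passive learner is known that runs in polynomial time and learns every regular ω-language in the limit from polynomial data" [5].
- Bohn, Li, Löding and Schewe [6] obtain data polynomial in the syntactic family of DFAs. That object can be exponentially larger than a deterministic parity automaton.
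- Löding and Walukiewicz [20] obtain polynomial data for the co-Büchi languages, even relative to the more succinct history-deterministic automata.

**Symbolic automata.** The paper [13] gives a necessary condition, namely that the predicates be identifiable, and a stronger sufficient condition. It shows that SFAs over monotonic algebras are efficiently identifiable, and that propositional SFAs are not unless P = NP. Habermehl and Loulergue [16] give a new learner for the monotonic case.

### New results

**Theorem 1.** Deterministic Büchi, co-Büchi, parity and Muller automata are each identifiable. On every consistent extension of the characteristic sample, the learner returns the same smallest automaton of the given type.

Theorem 1 is unconditional. It places no restriction on the number of priorities or on the right congruence.

For symbolic automata, letters are binary strings and there are at least two of them. Predicates are Boolean formulas over atoms that can be evaluated in polynomial time. A *basic language* consists of the one-letter words satisfying some predicate.

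Let **(AC)** be the following hypothesis: given a circuit and 1^m, its number of satisfying assignments can be approximated within a factor 1 ± 1/m in deterministic polynomial time with an NP oracle. It holds if some problem in DTIME(2^{O(n)}) requires nondeterministic circuits of size 2^{Ω(n)} for all large n [22]. With polynomial advice it holds unconditionally, by fixing the random bits in Stockmeyer's algorithm [23].

**Theorem 2.**

(a) Deterministic SFAs over an algebra are identifiable if and only if its basic languages are.

(b) Under (AC), deterministic SFAs over the propositional algebra are identifiable, where the number k of propositions counts towards the size. Unconditionally, they are identifiable by a learner with polynomial advice.

Section 7 of [13] asserts that propositional SFAs are not identifiable. The supporting argument, in Sections 8 and 11 of that paper, runs the teacher in polynomial time. It therefore excludes only efficient identifiability, which is what the theorem in Section 11 states. Theorem 2(b) shows that the stronger assertion fails under (AC).

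**Theorem 3.** Unless UP ⊆ P/poly, there is an algebra whose predicates are efficiently identifiable from labelled letters but whose deterministic SFAs are not efficiently identifiable.

The hypothesis of Theorem 3 holds if factoring has no polynomial-size circuits.

**Method and scope.** A characteristic sample can give the learner the power of an NP oracle relative to the target language. The teacher supplies least witnesses, and an adversary who adds correctly labelled examples cannot forge smaller ones. The main work is to learn ω-regular languages deterministically with this power.

Witnesses are written into example words, as the definition permits, and the learner verifies each of them. We do not claim a practical algorithm or a polynomial-time teacher for Theorem 1. Rabin and Streett automata, and learning from membership and equivalence queries, are not settled here.

## 2. From search algorithms to characteristic samples

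Fix two letters and call them 0 and 1. (Theorem 1 is trivial over a one-letter alphabet.) Code a binary string w by the example c(w) = w for finite words, and by c(w) = w10^ω for infinite words. Decoding, equality of examples, and membership in a given automaton all take polynomial time. We write L(x) ∈ {0,1} for the label of x.

A **search algorithm** is a deterministic algorithm that accesses the target L through queries of the form

> What is the length-lexicographically least string w such that W^L(p,w) accepts?

Here W is a fixed polynomial-time machine with a membership oracle for L, and p is a string written by the algorithm. The answer is w or "none". Membership queries and NP queries are special cases.

The algorithm is *polynomial* if, for every L in the class, it outputs a representation of L after a number of steps polynomial in the size of L. The lengths of the answers count as steps. A query need not bound |w|, provided that the least witness is short whenever a witness exists.

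The next lemma extends the known simulation of query learners by samples [15, 3].

**Lemma 4.** Suppose a class has a polynomial search algorithm, and a polynomial-time algorithm that finds a consistent representation whenever one exists. Then the class is identifiable. On consistent extensions of T_L, the learner returns exactly the output of the search algorithm.

*Proof.* On a sample S, the learner simulates the search algorithm for at most ‖S‖ steps. To answer a query p, it tries every w such that c(w) occurs in S. It runs W on (p,w), reads the oracle answers from S, and discards w if an answer is missing. It returns the least accepted w, or "none".

If the simulation outputs a representation consistent with S, the learner returns it. Otherwise it uses the consistency algorithm. All this takes polynomial time.

Now consider the true run on L, and let t be its length. For every answer w in this run, put into T_L the example c(w) and all examples that W queries when checking w. Also put in c(0^t). Label all of these according to L. The total length is polynomial.

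Let S ⊇ T_L be consistent with L, and suppose the simulation has followed the true run so far. Every candidate that the learner accepts is a true witness. If a true witness exists, then the least one is a candidate and is accepted. So the next answer is correct too. Since ‖S‖ ≥ t, the simulation finishes. ∎

## 3. Graphs, loops and blocks

All graphs are finite, edge-labelled and *deterministic*: edges leaving the same vertex have different labels. We use the following notation.

- X(H) is the set of labels of finite paths in H. It is empty if H has no vertices.
- F(p) is the set of labels of paths starting at the vertex p.
- For a set X of words, Per(X) is the set of nonempty words all of whose positive powers lie in X. We write Per(H) for Per(X(H)).

If H has h vertices, then a nonempty word v lies in Per(H) exactly when v^a labels a closed path for some 1 ≤ a ≤ h. So Per(H) is decidable in polynomial time. For a disjoint union of graphs, it is the union of the sets Per of the parts.

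A *loop* is a strongly connected graph with at least one edge. We use two elementary bounds.

- In a loop with g vertices and e edges, any two vertices are joined by a path of length at most (e+1)g that uses every edge.
- If p and q lie in graphs with g and h vertices and F(p) ⊄ F(q), then search in the product finds a word of F(p) ∖ F(q) of length at most gh.

**Lemma 5.** Let G be a loop with g vertices and H a graph with h vertices. The inclusion X(G) ⊆ X(H) is decidable in polynomial time. If it fails, then X(G) ∖ X(H) contains a word of length at most gh².

*Proof.* Maintain a word w, initially empty, that labels a path in G ending at some vertex p. Let I be the set of endpoints of w-labelled paths in H. While I is nonempty, choose q ∈ I.

If F(p) ⊆ F(q), the inclusion holds, since every word of X(G) is a suffix of a word of F(p). Otherwise append to w a word of F(p) ∖ F(q) of length at most gh. By determinism, |I| decreases. Once I is empty, w ∉ X(H). ∎

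Automata on infinite words are complete and deterministic. A parity automaton has priorities on its transitions, and accepts if the least priority seen infinitely often is even. State-based parity, Büchi and co-Büchi conditions are special cases. A Muller automaton lists its accepting sets of states.

Let P be the transition graph of such an automaton, or a subgraph of its product with other graphs. For a loop E ⊆ P, let acc(E) ∈ {0,1} be the automaton's verdict on a run that uses exactly the edges of E infinitely often.

The **blocks** of P are the strongly connected components, with at least one edge, of the following subgraphs.

- *Parity:* for each priority c of the automaton, the edges of priority at least c.
- *Muller:* the subgraph induced by the vertices whose automaton state lies in U. Here U ranges over the set of all states, the listed sets, and the listed sets with one state removed.

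There are polynomially many blocks, and they can be listed in polynomial time. Every loop of P lies in a block. Blocks are a convenient substitute for the alternating cycle decomposition of [9].

**Lemma 6.** Let E be a loop contained in a block C. There is a block D with E ⊆ D ⊆ C such that every loop E′ with E ⊆ E′ ⊆ D has acc(E′) = acc(E). In particular, acc(D) = acc(E).

*Proof.* Take a minimal block D with E ⊆ D ⊆ C, and suppose some E′ violates the claim.

In the parity case, the least priority c of E exceeds that of E′. Take the component containing E in the subgraph of priorities at least c. It is a block inside D that misses an edge of E′, contradicting minimality.

In the Muller case, let U ⊊ U′ be the sets of automaton states of E and E′. Exactly one of them is listed. If U is listed, put U″ = U. Otherwise put U″ = U′ ∖ {s} for some s ∈ U′ ∖ U. The component containing E in the subgraph for U″ is a block inside D that misses a vertex of E′. This again contradicts minimality. ∎

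## 4. A canonical chain and how to compute it

Fix a target L ⊆ Σ^ω and a smallest automaton A for it, of the given type. Let n be its number of states, all of which we may assume reachable. We use A only in the analysis.

### 4.1 Residuals

Let R be the residual automaton. Its states are the languages u⁻¹L, and the letter a leads from r to a⁻¹r. It has at most n states.

A search algorithm decides whether s⁻¹L = s′⁻¹L by asking for a lasso α with L(sα) ≠ L(s′α). If any ω-word separates the two residuals, then a lasso of polynomial length does. Indeed, the run of A × A on a separating word eventually stays in a loop and uses all its edges. A shortest path to that loop, followed by repetitions of a closed path covering it, also separates. The same argument shows that two automata agreeing on all lassos are equivalent.

Breadth-first search therefore computes R, together with an access word s_r of length less than |R| for each state r.

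From now on, label edges by Γ = R × Σ. The a-edge leaving a state of R or of A with residual r gets the label (r,a). Every v ∈ Per(R) labels a closed path of R, starting at a uniquely determined state r. Let v̄ be its projection to Σ, and define

$$\mathrm{val}(v)=L(s_r\,\bar v^{\,\omega}).$$

This costs one membership query, and it is unchanged when v is replaced by a power. Moreover:

(★) If a power of v labels a closed path of A with edge set E, then val(v) = acc(E).

### 4.2 The chain

Put X₀ = X(R), and define

$$\Pi_i=\{v\in \mathrm{Per}(X_i): \mathrm{val}(v)\ne i \bmod 2\},\qquad X_{i+1}=\{x: xy\in\Pi_i\text{ for some }y\}.$$

These sets depend only on L, and X₀ ⊇ X₁ ⊇ ⋯. Level i predicts the value i mod 2, and the next level collects the exceptions. This is a Hausdorff-style difference chain. It is related to the natural colours of [11] and to the layered automata of [10].

Let 𝒟₀ be the set of all blocks of A. Let 𝒟_{i+1} consist of the blocks D that are contained in a member of 𝒟_i and have acc(D) ≠ i mod 2. Let K_i be the disjoint union of the members of 𝒟_i.

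**Lemma 7.** We have Per(X₀) = Per(K₀), and X_i = X(K_i) for all i ≥ 1. Also X_i is empty for i > n|Σ|.

*Proof.* Clearly Per(K₀) ⊆ Per(R). Conversely, a closed path of R at r can be read repeatedly from any state of A with residual r. So some power of it labels a closed path of A, and that path lies in a block.

Suppose Per(X_i) = Per(K_i). If xy ∈ Π_i, then a power of xy labels a closed path in some C ∈ 𝒟_i. By (★) and Lemma 6, this path lies in some D ∈ 𝒟_{i+1}. Hence x ∈ X(K_{i+1}).

Conversely, an x-labelled path in some D ∈ 𝒟_{i+1} extends to a closed path that uses every edge of D. By (★), its label xy lies in Π_i. Hence x ∈ X_{i+1}.

For i ≥ 1, the members of 𝒟_i and of 𝒟_{i+1} have opposite values of acc. So the containments between them are strict. As A has n|Σ| edges, the last claim follows. ∎

Call an integer N **large** if N ≥ n|Σ| and N ≥ n|𝒟₀|. The least large N is polynomial in the size of L. For large N, every K_i has at most N vertices.

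In the next two lemmas we are given a large N and a graph H_i with at most N vertices and X(H_i) = X_i. Initially H₀ = R. Membership in Π_i is then decidable in polynomial time with one membership query.

### 4.3 Removing a quantifier

The statement x ∉ X_{i+1} quantifies universally over y, so it cannot appear inside a search query. The key step is to replace all possible y by a short list.

**Lemma 8.** Given ℓ, a search algorithm computes in time polynomial in N and ℓ a set Y such that, for all x with |x| ≤ ℓ,

$$x\in X_{i+1}\iff xy\in\Pi_i\text{ for some }y\in Y.$$

*Proof.* Start with Y = ∅. In each round, ask for words x and y such that

- |x| ≤ ℓ and |y| ≤ 2N²,
- xy ∈ Π_i, and
- xy′ ∉ Π_i for every y′ ∈ Y.

If they exist, add to Y the words y(xy)^{2a−1} for 1 ≤ a ≤ N. Otherwise stop.

By the proof of Lemma 7 and the bound on covering paths, every x ∈ X_{i+1} has a completion y of length at most (N+1)N ≤ 2N². So Y is correct when the procedure stops.

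To bound the number of rounds, we attach a triple to each round (x,y). For some a ≤ N, the word (xy)^a labels a closed path in some C ∈ 𝒟_i. Let E be its edge set, p its first state, and q its state after the first x. Let D be the block given by Lemma 6. The triple is (p,q,D).

The word y* = y(xy)^{2a−1} is added to Y in this round. It labels a path from q to p whose edge set is exactly E.

Suppose a later round, with first word x̃, has the same triple. Then x̃ labels a path from p to q inside D. Hence x̃y* labels a closed path in C whose edge set lies between E and D. By Lemma 6 and (★), x̃y* ∈ Π_i. This contradicts the choice of x̃.

The triples are therefore distinct, so there are at most n²|𝒟₀| ≤ N² rounds. Each round chooses x and y afresh within the same length bounds, so all words in Y have polynomial length. ∎

### 4.4 Computing the next level

The minimal DFA for X_{i+1} can be exponentially large, so we recover one component at a time. We use synchronizing words, as in the Fischer cover of a sofic shift [12, 19] and the pointed pairs of [20].

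**Lemma 9.** A search algorithm computes, in time polynomial in N, a graph H_{i+1} with at most N vertices and X(H_{i+1}) = X_{i+1}.

*Proof.* Write K = K_{i+1} and X = X_{i+1} = X(K). Let I(w) be the set of endpoints of w-labelled paths in K.

Apply Lemma 8 with ℓ = 8N⁴. For words w of length at most ℓ, both "w ∈ X" and "w ∉ X" may now appear in search queries. Every word tested below is that short.

We maintain a graph H, initially empty. It is a disjoint union of quotients of distinct components of K, and each quotient has the same path labels as its component. Thus H has at most N vertices and X(H) ⊆ X. Repeat the following three steps.

**Step 1.** Ask for x ∈ X ∖ X(H) with |x| ≤ N³. If there is none, then Lemma 5, applied to each component of K, gives X(H) = X. In that case return H.

**Step 2.** Set z = x. While there are words u and v with |u| ≤ 3N³, |v| ≤ N² and

$$uz\in X,\qquad zv\in X,\qquad uzv\notin X,$$

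replace z by uz. These conditions give ∅ ≠ I(uz) ⊊ I(z). So there are fewer than N iterations, and |z| ≤ 3N⁴ throughout.

*Claim.* At the end of Step 2, {v : zv ∈ X} = F(q) for some q ∈ I(z).

To prove this, let K′ be the union of the components of K in which z labels no path. Apply Lemma 5 to K′ and a component in which z does label a path. We get a word w ∈ X ∖ X(K′) with |w| ≤ N³.

While two vertices of I(w) have different sets F, append to w a word of length at most N² that can be read from exactly one of them. Each time, I(w) stays nonempty and its cardinality decreases.

Now take any vertex of I(w). Its component is not in K′, so fewer than N further letters lead from it to the start of a z-labelled path. Append these letters and call the result u. Then |u| ≤ 3N³ and uz ∈ X. Reading a word preserves equality of the sets F, so all vertices of I(uz) have the same set F.

Choose q ∈ I(uz) ⊆ I(z). Then {v : uzv ∈ X} = F(q). Suppose some t ∈ I(z) had F(t) ⊄ F(q). Then u and a word v ∈ F(t) ∖ F(q) of length at most N² would allow another iteration of Step 2. Hence F(t) ⊆ F(q) for all t ∈ I(z), which proves the claim.

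**Step 3.** Let D be the component of q. By the claim, a word s can be read from q exactly when zs ∈ X. In that case the vertex q·s that it reaches satisfies

$$F(q\cdot s)=\{v:zsv\in X\}.$$

So one search query over words v with |v| ≤ N² decides whether F(q·s) = F(q·s′).

Breadth-first search from s = ε now constructs the quotient of D that identifies vertices with equal sets F. It uses access words of length less than N. The quotient is deterministic and has the same path labels as D. Add it to H.

The word x is a suffix of z, so x ∈ X(D). It was not in X(H) before this step, so D is a new component. The three steps are therefore completed at most N times. ∎

## 5. Proof of Theorem 1

Two tasks remain. The algorithm does not know a large N, and it must output an automaton of the given type. One polynomial-time test handles both.

A *chain* is any list of Γ-labelled graphs H₀ = R, H₁, …, H_m with H_m empty. A *violation* is a pair (i,v) with i < m and

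$$v\in\mathrm{Per}(R)\cap\mathrm{Per}(H_i),\qquad \mathrm{val}(v)\neq i\bmod 2,\qquad v\notin\mathrm{Per}(H_{i+1}).$$

The chain is **valid** if it has no violation. A chain with X(H_i) = X_i for all i is valid, because Π_i is closed under powers and contained in X_{i+1}.

Let B be any automaton of the given type. Let B′ be the reachable part of B × R, labelled over Γ through its second coordinate. Let P_i be the synchronous product B′ × H_i, taken on all pairs of vertices. Say that B **fits** the chain if, for every i < m,

> every block D of P_i with acc(D) ≠ i mod 2 satisfies X(D) ⊆ X(H_{i+1}).

By Lemma 5, fitting is decidable in polynomial time, without access to L.

**Lemma 10.**

(a) An invalid chain has a violation of length polynomial in the sizes of A and the chain.

(b) If the chain is valid, then B fits it if and only if B recognizes L.

*Proof.* First let B recognize L. Then (★) also holds for closed paths in P_i.

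Suppose B does not fit, because of a block D of P_i. Lemma 5 gives a word of polynomial length in X(D) ∖ X(H_{i+1}). Extend its path to a closed path covering D, with label v. Then (i,v) is a violation, of length polynomial in the sizes of B and the chain.

Conversely, suppose (i,v) is a violation. Since v ∈ Per(R), we have v ∈ Per(B′), as in Lemma 7. Also v ∈ Per(H_i), so a power of v labels a closed path in P_i. By Lemma 6, this path lies in a block D with acc(D) = val(v). Then v ∈ Per(D) ∖ Per(H_{i+1}), so B does not fit.

Taking B = A proves (a). We have also proved the "if" direction of (b).

For the other direction, let the chain be valid and let B fit it. Write an arbitrary lasso as uw^ω, where w takes the state of B′ reached by u back to itself. Let v be the Γ-label of this closed path. Then val(v) = L(uw^ω).

Let i be the largest index with v ∈ Per(H_i). It exists because H₀ = R, and it is less than m. Validity gives val(v) = i mod 2.

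A power of the closed path in B′ lifts to a closed path in P_i. By Lemma 6, the lift lies in a block D such that acc(D) is the verdict of B on uw^ω. If this verdict differed from i mod 2, fitting would give v ∈ Per(H_{i+1}), contrary to the choice of i.

Thus B agrees with L on every lasso, and so it recognizes L. ∎

**The search algorithm.**

1. Compute R as in Section 4.1.
2. For N = |R||Σ|, |R||Σ|+1, …, do the following.
   - Starting from H₀ = R, run the procedure of Lemma 9 to compute H₁, …, H_N. Let H_{N+1} be empty.
   - Abandon this N if the procedure exceeds the polynomial time bound that holds for large N, or fails to produce graphs.
   - Otherwise ask for a violation, with no bound on its length. If there is none, go to step 3.
3. Ask for the least encoding of an automaton of the given type that fits the chain, and output it.

By Lemmas 7 and 9, the chain is valid when N is large. So step 2 stops at a polynomially bounded N, and it stops only with a valid chain. By Lemma 10(a), every violation returned along the way has polynomial length. By Lemma 10(b), step 3 returns a smallest automaton for L. The search algorithm is therefore polynomial.

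It remains to find a consistent automaton for any consistently labelled sample. Two distinct lassos uv^ω and u′v′^ω differ within their first max(|u|,|u′|) + |v||v′| letters. Build the prefix tree of the sample to a polynomial depth at which all its distinct words are separated. Send each leaf to an accepting or a rejecting sink according to its label, and send all missing transitions to the rejecting sink. Each of the four acceptance types can express this automaton.

Lemma 4 now gives Theorem 1. ∎

## 6. Symbolic automata

### Proof of Theorem 2(a)

From an SFA, we obtain a predicate for its accepted one-letter words by taking the disjunction of the guards from the initial state to accepting states. So a learner for SFAs gives a learner for basic languages, and the two size measures are polynomially related on these languages.

Conversely, let 𝔅 be a learner for basic languages. We regard its output as a predicate and always run it with its polynomial clock.

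Every satisfiable predicate φ is satisfied by a letter of length polynomial in |φ|. Otherwise the union of the characteristic samples for φ and ⊥ would be consistent with both languages, and 𝔅 would have to output both.

Let L be the target. It has polynomially many residuals. The letters leading from residual i to residual j are defined by a predicate φ_{ij} of polynomial size. Any two residuals are separated by a word of polynomial bit length: take a shortest separating path in the product automaton, and choose a short letter for each conjunction of two guards.

*Finding the states.* A search algorithm maintains access words s₁ = ε, …, s_m, and a set E of suffixes that contains ε and separates these words pairwise. It asks for an index i, a letter a and words e₁, …, e_m such that

$$L(s_i a e_j)\ne L(s_j e_j)\quad\text{for all }j\le m.$$

If they exist, it adds the access word s_i a and the suffixes e_j. The least answer has polynomial length, by the bounds above. If there is no answer, the represented residuals are closed under letters, so all residuals have been found. Finally, the algorithm queries L(s_i e) for all i and all e ∈ E.

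The learner reproduces this computation from a polynomial sample, as in Lemma 4.

*Finding the guards.* Call a letter a *classified at i* if the sample S contains s_i a e for every e ∈ E. These labels determine the residual of s_i a. Form a sample S_{ij} consisting of

- all letters classified at i, labelled 1 exactly when they lead to j, and
- all words of S whose number of letters is not one, labelled 0.

Then S_{ij} is consistent with the basic language of φ_{ij}.

Let T_{ij} be the characteristic sample of that language for 𝔅. Add to T_L the words s_i a e, for all one-letter words a of T_{ij} and all e ∈ E. Add all other words of T_{ij} as well. Label everything according to L. Now S ⊇ T_L implies S_{ij} ⊇ T_{ij}, so 𝔅 returns a predicate ψ_{ij} equivalent to φ_{ij}.

The learner builds the SFA with accepting states {i : L(s_i) = 1} and guards

$$\psi_{ij}\wedge\bigwedge_{h<j}\neg\psi_{ih}.$$

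This SFA is deterministic on every input sample. It recognizes L on every consistent extension of T_L.

*Consistency.* If the construction fails or disagrees with S, run 𝔅 on {(a,1),(a′,0)} for every pair of distinct letters occurring in S. This finds a separating predicate whenever one exists. Letters that no predicate separates are interchangeable in every SFA. Conjunctions of the predicates found and their negations give disjoint guards for the resulting classes of sample letters. Return the prefix tree over these classes. ∎

### Proof of Theorem 2(b)

A sample of a basic language is fitted by the disjunction of its positive letters. By part (a) and Lemma 4, it therefore suffices to give a polynomial search algorithm for an unknown formula f on {0,1}^k. We derandomize the halving algorithm of Bshouty, Cleve, Gavaldà, Kannan and Tamon [7].

Start with s = 1. Let V be the set of formulas of size at most s that agree with all counterexamples collected so far, with their encodings padded to a common length. If an NP query shows that V is empty, increase s.

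Otherwise, let t be the least odd integer with t ≥ 5(k+2). For a letter a and a bit b, let q_{a,b} be the fraction of V that takes the value b on a. For τ ∈ V^t, put

$$\Phi(\tau)=\sum_{a,b}q_{a,b}^{\,t}\cdot[\text{the majority of }\tau\text{ on }a\text{ is not }b].$$

For uniformly random τ, the bracketed event has probability at most 2^t(1−q_{a,b})^{t/2}. Since 2q√(1−q) ≤ 4/√27 < 0.77 on [0,1], we get

$$\mathbb E\,\Phi\le 2^{k+1}(0.77)^t.$$

Fix the bits of τ one at a time by the method of conditional expectations. Up to the common factor |V|^{−t}, the expectation of Φ given a prefix is a ratio of two counts.

- The denominator counts the tuples τ ∈ V^t that extend the prefix.
- The numerator counts the tuples (τ,a,b,τ′) in which τ ∈ V^t extends the prefix, its majority on a is not b, and every member of τ′ ∈ V^t takes the value b on a.

Both sets are recognized by circuits that can be built in polynomial time. So (AC) approximates the ratio to any inverse-polynomial relative precision.

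At each bit, among the values that can be extended to a member of V^t, choose one with the smallest estimate. Take the precision fine enough that the total loss is at most a factor 2. Since (0.9/0.77)⁵ > 2, the resulting τ satisfies

$$\Phi(\tau)\le 2^{k+2}(0.77)^t<(0.9)^t.$$

Hence q_{a,b} < 0.9 whenever the majority of τ on a is not b.

A formula for the majority of τ can be built in polynomial time. Ask for a letter on which it differs from f. If there is none, output it. Otherwise record the counterexample, which removes more than a tenth of V. There are O(s) such rounds for each s, and s never exceeds the size of f.

For the unconditional statement, give the learner the advice for approximate counting at all input lengths up to ‖S‖. ∎

### Proof of Theorem 3

Take U ∈ UP ∖ P/poly, and write w_x for the unique witness of x ∈ U.

*The algebra.* There is a special letter ∗. For each pair y = (x₀,x₁), each *side* j ∈ {0,1} with x_j ∈ U, and each bit b, there is also a letter

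$$y_{j,b}=(y,j,w_{x_j},b).$$

Each such tuple also names an atom. Omitting letters that do not exist, the atoms denote

$$\alpha(y_{0,b})=\{y_{0,b},\,y_{1,1-b}\},\qquad \alpha(y_{1,b})=\{y_{0,b},\,y_{1,b}\}.$$

The two atoms of either side partition the letters of y. If both sides exist, each letter of y is the intersection of two atoms. The names of both atoms of a side can be computed from either letter of that side. So any labelling of finitely many letters can be fitted in polynomial time.

*The predicates are efficiently identifiable.* Given φ, the teacher labels ∗, and it labels y_{j,0} and y_{j,1} whenever an atom of side j of y occurs in φ.

Let d be the label of ∗ in the sample, or 0 if it is absent. The learner uses the value d on ∗ and on the letters of every y that does not occur in the sample. For each y that does occur, it takes the first of the following options that is consistent with the sample:

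1. the constant d;
2. a union of atoms from a side both of whose letters are in the sample;
3. any fit.

Consider a consistent extension of the teacher's sample. If φ mentions no side of y, then option 1 is consistent and correct. If all four letters of y are in the sample, then every consistent option is correct. In the remaining case, φ mentions exactly one side of y, and only that side has both letters in the sample. On the letters of y, φ is then a union of that side's atoms, determined by the two labels. So option 1 or 2 applies, and it is correct.

*The SFAs are not efficiently identifiable.* Let x₀, x₁ ∈ U and y = (x₀,x₁). Let M_j be a deterministic SFA for the two-letter words whose letters lie in the same atom of side j of y. It can be built from y and w_{x_j}.

The automata M₀ and M₁ differ on the word y_{0,0} y_{1,0}. They agree on every word that does not contain letters from both sides of y. So one of their characteristic samples contains letters from both sides, since otherwise the union of the two samples would be consistent with both languages.

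A polynomial-time teacher therefore computes, given y, either w_{x₁} from w_{x₀} or w_{x₀} from w_{x₁}. This defines a tournament on U ∩ {0,1}^n, in which x beats x′ only if the teacher obtains w_{x′} from w_x for one of the two orders of the pair.

We finish with Ko's argument [18]. Every tournament has a vertex that beats at least half of the others, so this one has a dominating set of at most n+1 vertices. Take these strings and their witnesses as advice. On input x, run the teacher on x paired with each advice string, in both orders. Accept if the advice or one of the outputs contains a valid witness for x. This puts U in P/poly in the sense of [8], a contradiction. ∎
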